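\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Total Coefficient Size Lower Bound for
Nullstellensatz Proofs of the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Potechin and Zhang showed that Nullstellensatz proofs of the pigeonhole
principle on $n$ pigeons have total coefficient size
$\Omega(n^{3/4}(2/\sqrt{e})^n)$. In this paper, we give a short,
self-contained proof of this theorem, consisting of one inclusion--exclusion
identity and one line of estimates. We also show that combining the same
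identity with a known inequality for permanents improves the bound to
$\Omega(n^2 2^n)$.
\end{abstract}

\section{Introduction}

A Nullstellensatz proof certifies that polynomials $f_1,\dots,f_k$ have no
common zero by writing $1=\sum_i f_iq_i$. The usual measures of such a proof
are its degree and its size, and the pigeonhole principle is hard for both.
Paul Beame, Stephen Cook, Jeff Edmonds, Russell Impagliazzo, and Toniann
Pitassi proved a degree lower bound for it \cite{BCE}. Alexander Razborov then
proved a linear degree lower bound which holds even for polynomial calculus
\cite{Raz}, and Impagliazzo, Pavel Pudl\'ak, and Ji\v{r}\'{\i} Sgall showed how
to pass from degree to size in that system \cite{IPS}.

Aaron Potechin and Aaron Zhang introduced a third measure, the total
coefficient size, which adds up the absolute values of the coefficients of the
$q_i$ \cite{PZ22}. Counting monomials does not bound this measure from below,
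as the coefficients may be tiny. Their main theorem is an exponential lower
bound for the pigeonhole principle, and the conference version of their paper
shows that the minimum is $2^{\Theta(n)}$ \cite{PZ24}. Susanna de Rezende,
Potechin, and Kilian Risse used a related duality method for Sherali--Adams
proofs of clique formulas \cite{dRPR}. We are not aware of a different approach
to the pigeonhole bound.

\subsection{Our results}

We give a short proof of the lower bound of Potechin and Zhang
\cite[Theorem 1]{PZ22}, with an explicit constant and a slightly better
polynomial factor.

\begin{theorem}\label{thm:main}
Let $n\ge2$. Every Nullstellensatz proof of the pigeonhole principle with $n$
pigeons and $n-1$ holes has total coefficient size at least
\[
\frac14\,(n-1)^{3/2}\left(\frac{2}{\sqrt e}\right)^{n-1}.
\]
In particular, its total coefficient size is
$\Omega\left(n^{3/4}(2/\sqrt e)^n\right)$.
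\end{theorem}

The duality framework is due to Potechin and Zhang, and so is the dual solution
we use, up to scaling. What is new is the analysis. They prove a cancellation
property of the dual solution, deduce that flipping a pigeon's set of allowed
holes changes a sign, and sum over all flips to get a $\{-1,0,1\}$-valued
function. They then apply Cauchy--Schwarz, which requires the $L^2$ norm of the
dual solution. They find this norm by a sign-reversing pairing on pairs of sets
and finish with an alternating series estimate and Stirling's formula.

We replace these steps with an exact formula for the value of the dual solution
on a weakening of an axiom (Lemma~\ref{lem:formula}). The formula is the
expectation of a product over a random bijection, and Theorem~\ref{thm:main}
follows by squaring it. The argument uses no result from \cite{PZ22} or
elsewhere.

Our formula is a normalized permanent, so we can also apply an inequality of
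Eric Carlen, Elliott Lieb, and Michael Loss \cite{CLL}. This gives a stronger
bound, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:strong}
The lower bound in Theorem~\ref{thm:main} can be improved to
$\frac1{10}(n-1)^2\,2^{n-1}$.
\end{theorem}

Based on experiments for $n\le6$, Potechin and Zhang suggested that their dual
solution has value $\widetilde\Theta(2^n)$ \cite[Section 3.2]{PZ22}. We confirm
this by showing that the value is $\Theta(n^22^n)$.

\section{Total coefficient size and dual solutions}

We first recall the setting of \cite{PZ22}. Variables are Boolean, coefficients
are real, and $\bar x$ stands for $1-x$. A \emph{monomial} is a product of
factors of the form $x$ or $\bar x$.

\begin{definition}[total coefficient size]
Let $f_1=0,\dots,f_k=0$ be axioms in the variables $x_1,\dots,x_N$. A
Nullstellensatz proof that they are infeasible is an identity
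\[
1=\sum_{i=1}^k f_iq_i+\sum_{l=1}^N g_l\,(x_l^2-x_l),
\]
where the $g_l$ are polynomials and each $q_i=\sum_r c_{i,r}\,r$ is given as a
linear combination of monomials $r$. Its \emph{total coefficient size} is
$\sum_{i,r}|c_{i,r}|$. We call each product $rf_i$ a \emph{weakening} of the
axiom $f_i=0$.
\end{definition}

As in \cite{PZ22}, the lower bound will come from weak duality.

\begin{proposition}\label{prop:duality}
Let $D$ be a linear functional on functions $\{0,1\}^N\to\mathbb R$ such that
$D(1)=1$ and $|D(W)|\le\delta$ for every weakening $W$. Then every
Nullstellensatz proof has total coefficient size at least $1/\delta$.
\end{proposition}
\begin{proof}
On $\{0,1\}^N$ the proof reads $1=\sum_{i,r}c_{i,r}\,rf_i$. Applying $D$ gives
$1\le\delta\sum_{i,r}|c_{i,r}|$.
\end{proof}

\section{Lower bound for the pigeonhole principle}\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}. Throughout, $m=n-1\ge1$ is
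the number of holes.

\begin{definition}[pigeonhole principle ($\mathrm{PHP}_n$)]
$\mathrm{PHP}_n$ has a variable $x_{i,j}$ for each pigeon $i\in[n]$ and hole
$j\in[m]$. Its axioms are as follows.
\begin{itemize}
\item Pigeon axioms: $\prod_{j=1}^m\bar x_{i,j}=0$ for each pigeon $i$.
\item Hole axioms: $x_{i,j}x_{i',j}=0$ for all pigeons $i\ne i'$ and all
holes $j$.
\end{itemize}
\end{definition}

A \emph{placement} $y\in[m]^n$ sends each pigeon $i$ to one hole $y_i$. We
identify it with the assignment where $x_{i,j}=1$ exactly when $y_i=j$.

The intuition is that we would like to average over placements with no
collision, since every weakening would then average to $0$. There are no such
placements, but we can keep any proper subset of the pigeons apart. We combine
these subsets by inclusion--exclusion.

\begin{definition}[dual solution $D$]
For $S\subsetneq[n]$, let $\E_S$ be the expectation over a uniformly random
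placement in which the pigeons of $S$ occupy distinct holes. Under $\E_S$, each
pigeon outside $S$ is uniform and independent of all other pigeons. We define
\[
D(f)=\sum_{S\subsetneq[n]}(-1)^{m-|S|}\,\E_S(f).
\]
\end{definition}

We have $D(1)=1$, because the signs of all subsets of $[n]$ sum to $0$ and the
omitted set $[n]$ has sign $-1$.

\subsection{Upper bound on $\max_W|D(W)|$}\label{sec:bound}

If $W$ vanishes on all placements then $D(W)=0$. This covers all weakenings of
pigeon axioms. Since $D$ is symmetric in the pigeons, it remains to consider a
weakening $W$ of $x_{1,j}x_{2,j}=0$ which is nonzero on some placement.
Grouping the factors of $W$ by pigeon, we can write
\[
W(y)=\prod_{i=1}^n u_i(y_i),
\]
where $u_i:[m]\to\{0,1\}$ and both $u_1$ and $u_2$ are the indicator function
of $\{j\}$. Let $p_i$ be the mean of $u_i$ over $[m]$, and define
\[
v_2=\frac{2}{m}\,u_2-\frac1{m^2},\qquad\qquad
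v_i=u_i-p_i\quad\text{for }3\le i\le n.
\]

\begin{lemma}\label{lem:formula}
If $\pi$ is a uniformly random bijection from $\{2,\dots,n\}$ to $[m]$, then
\[
D(W)=\E_\pi\left[\prod_{i=2}^n v_i(\pi(i))\right].
\]
\end{lemma}
\begin{proof}
If $S$ contains both $1$ and $2$, then $\E_S(W)=0$. The remaining sets are $B$,
$B\cup\{1\}$, and $B\cup\{2\}$ for $B\subseteq R=\{3,\dots,n\}$, and all of
these are proper subsets of $[n]$. Put
\[
G_B=\prod_{i\in B}u_i(\pi(i))\prod_{i\in R\setminus B}p_i.
\]
The restriction of $\pi$ to any subset is a uniformly random injection, and
each pigeon $i\notin S$ contributes a factor $p_i$ to $\E_S(W)$. Since
$u_1=u_2$ and $p_1=p_2=1/m$, we get
\[
\E_{B\cup\{1\}}(W)=\E_{B\cup\{2\}}(W)=\frac1m\,\E_\pi\bigl[u_2(\pi(2))\,G_B\bigr],
\qquad
\E_B(W)=\frac1{m^2}\,\E_\pi[G_B].
\]
As $|R|=m-1$, the sets $B\cup\{1\}$ and $B\cup\{2\}$ appear in $D$ with sign
$(-1)^{|R\setminus B|}$, and $B$ appears with the opposite sign. Therefore
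\[
D(W)=\E_\pi\left[v_2(\pi(2))\sum_{B\subseteq R}(-1)^{|R\setminus B|}G_B\right].
\]
The inner sum is the expansion of $\prod_{i\in R}\bigl(u_i(\pi(i))-p_i\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have
\begin{equation}\label{eq:squares}
\sum_{h=1}^m v_2(h)^2=\frac4{m^2}-\frac3{m^3}\le\frac4{m^2},
\qquad
\sum_{h=1}^m v_i(h)^2=mp_i(1-p_i)\le\frac m4\quad\text{for }i\ge3.
\end{equation}
Now square the formula in Lemma~\ref{lem:formula}, use $(\E X)^2\le\E(X^2)$,
and enlarge the sum over bijections to a sum over all maps
$\{2,\dots,n\}\to[m]$. This gives
\[
D(W)^2\le\frac1{m!}\sum_{\pi}\prod_{i=2}^n v_i(\pi(i))^2
\le\frac1{m!}\prod_{i=2}^n\sum_{h=1}^m v_i(h)^2
\le\frac{16}{m^3}\cdot\frac{m^m}{4^m\,m!}
\le\frac{16}{m^3}\left(\frac e4\right)^m,
\]
where the last step is $m^m/m!\le e^m$. Thus Proposition~\ref{prop:duality}
applies with $\delta=4m^{-3/2}(\sqrt e/2)^m$.
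\end{proof}

\subsection{Comparison with the dual solution of Potechin and Zhang}

The dual solution in \cite{PZ22} is the function $\sum_{S\subsetneq[n]}c_SJ_S$
on placements, where $J_S$ indicates that the pigeons of $S$ occupy distinct
holes and $c_S=(-1)^{m-|S|}(m-|S|)!/m^{m-|S|}$. For a uniformly random
placement,
\[
\E(c_SJ_Sf)=(-1)^{m-|S|}\,\frac{m!}{m^m}\,\E_S(f).
\]
Their functional is thus $m!/m^m$ times $D$, and their dual value is
$1/\max_W|D(W)|$. The centering $u_i-p_i$ does the job of their flipping
argument, which is where they gain a factor of $2$ per pigeon. Producing
centered factors from an alternating sum over subsets is a familiar device from
the Hoeffding, or Efron--Stein, decomposition \cite{Hoe,ES}.

\begin{remark}
As a check, we can evaluate Lemma~\ref{lem:formula} on the extremal weakenings
reported in \cite[Section 3.2]{PZ22}. For $n=3,4,5,6$, this gives
$1/|D(W)|=4$, $18$, $64$, and $18750/89\approx210.674$, matching the values
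computed there.
\end{remark}

\section{The value of the dual solution}

In this section, we prove Theorem~\ref{thm:strong} and show that no analysis of
$D$ can improve it by more than a factor of $5$. We use the following form of
the permanent inequality of Carlen, Lieb, and Loss.

\begin{theorem}[{\cite[Theorem 1.1]{CLL}}]\label{thm:cll}
Let $N\ge1$, let $w_1,\dots,w_N:[N]\to\mathbb R$, and let $\sigma$ be a
uniformly random permutation of $[N]$. Then
\[
\left|\E_\sigma\left[\prod_{i=1}^N w_i(\sigma(i))\right]\right|
\le\prod_{i=1}^N\left(\frac1N\sum_{h=1}^N w_i(h)^2\right)^{1/2}.
\]
\end{theorem}

Let $W$ be as in Section~\ref{sec:bound}. Conditioning on $\pi(2)$ in
Lemma~\ref{lem:formula} gives
\begin{equation}\label{eq:conditioned}
D(W)=\frac1{m^2}\left(2a_j-\frac1m\sum_{h=1}^m a_h\right),
\qquad
a_h=\E_\pi\left[\prod_{i=3}^n v_i(\pi(i))\;\middle|\;\pi(2)=h\right].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
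The case $m=1$ follows from Theorem~\ref{thm:main}, so let $m\ge2$. Given that
$\pi(2)=h$, the pigeons $3,\dots,n$ are matched uniformly at random to the
other $m-1$ holes. By Theorem~\ref{thm:cll} with $N=m-1$ and
\eqref{eq:squares},
\[
|a_h|\le\left(\frac{m}{4(m-1)}\right)^{(m-1)/2}\le\frac{\sqrt e}{2^{m-1}}.
\]
By \eqref{eq:conditioned}, $|D(W)|\le6\sqrt e/(m^22^m)<10/(m^22^m)$, and we
apply Proposition~\ref{prop:duality}.
\end{proof}

\begin{proposition}
For $m\ge2$, there is a weakening $W$ with $|D(W)|\ge2/(m^22^m)$. Hence the
dual value of $D$ is between $m^22^m/10$ and $m^22^m/2$.
\end{proposition}
\begin{proof}
Let $k=\lceil m/2\rceil$, $p=k/m$, and $q=1-p$. Take
$W=x_{1,1}x_{2,1}\prod_{i=3}^n\prod_{h>k}\bar x_{i,h}$. Then $v_3,\dots,v_n$
are all the same function $v$, which equals $q$ on $[k]$ and $-p$ elsewhere.
Thus $a_h=q^k(-p)^{m-k}/v(h)$, and \eqref{eq:conditioned} gives
\[
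m^2|D(W)|=q^kp^{m-k}\left(\frac2q-\frac pq+\frac qp\right)
=\frac{q^kp^{m-k}}{pq}\ge4q^kp^{m-k}.
\]
If $m$ is even, then $q^kp^{m-k}=2^{-m}$. If $m$ is odd, then $q\ge1/3$ and
$4pq=1-m^{-2}$, so Bernoulli's inequality gives
\[
q^kp^{m-k}=q\,(pq)^{(m-1)/2}
\ge\frac13\cdot2^{-(m-1)}\left(1-\frac{m-1}{2m^2}\right)\ge2^{-m-1}.\qedhere
\]
\end{proof}

\section{Open Problems}

We now know the value of $D$ up to a constant factor, but not the value of the
best dual solution. We end with two questions.
\begin{enumerate}
\item Is the minimum total coefficient size for $\mathrm{PHP}_n$ equal to
$2^{n+o(n)}$? By Theorem~\ref{thm:strong} and \cite{PZ24}, it lies between
$\Omega(n^22^n)$ and $2^{O(n)}$.
\item Among dual solutions supported on placements, is $D$ optimal up to a
constant factor? In the computations of \cite{PZ22} for $3\le n\le6$, it is
within a factor of $1.6$ of the optimum.
\end{enumerate}

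\end{document}
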